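\documentclass[a4paper,reqno,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}

\title{When the Scholze--Shin Equations Characterize the Local Langlands Correspondence}
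\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over a $p$-adic field $F$. The local Langlands conjecture predicts a parametrization of the irreducible representations of $G(F)$ with many good properties. It is a basic problem to find properties which at most one parametrization can have (see \cite[Question 2.1]{KalICM}).

For $\GL_n$, Scholze \cite{Scholze} solved this problem with a family of trace identities, which Scholze and Shin \cite{ScholzeShin} then formulated for other groups. Bertoloni Meli and Youcis \cite[Theorem 3.1]{BMY} showed that these \emph{Scholze--Shin equations}, together with the endoscopic character identities, determine the packets of supercuspidal parameters when $G$ is \emph{good}. This means that a supercuspidal parameter $\psi$ of any elliptic hyperendoscopic group of $G$ can be recovered from the representations $r_{-\mu}\circ\psi$. Their examples are the general linear, unitary and odd orthogonal groups.

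Goodness is restrictive. The equations see only the conjugacy class of each single element $\psi(\tau)$, and in most reductive groups element-conjugate homomorphisms need not be conjugate \cite{Larsen,Yu}. This failure occurs for Weil groups \cite{CG,Matringe,AS}. Later results avoid it or use more information. Daniels, van Hoften, Kim and Zhang \cite{DHKZ} identify the semisimplified correspondence of unitary and orthogonal groups with that of Fargues and Scholze \cite{FS}. They recover a parameter from its standard representation, and for even orthogonal groups they follow Peng in resolving the remaining ambiguity by means of the full Fargues--Scholze parameter. Cotner and Feng \cite{CF} give a partial characterization of the semisimple correspondence in their study of Yu's supercuspidal representations.

In this article we remove the goodness hypothesis. In its place we use one of Borel's original desiderata, the compatibility with homomorphisms that induce an isomorphism of adjoint groups. We treat all tempered parameters and all inner forms, and we do not need the hypothesis \textbf{(Ext)} of \cite{BMY} on $L$-embeddings. The results, stated precisely in \S\ref{statement}, are as follows.
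\begin{itemize}
\item If $p$ is odd, uniqueness holds for every group of classical type. This includes symplectic, even orthogonal, spin and similitude groups.
\item If $p\geq 17$ and $F$ contains the cube roots of unity, uniqueness holds for \emph{every} connected reductive group over $F$.
\item Over every other $p$-adic field there is a simple group for which a correspondence satisfying the axioms, if one exists, is not unique.
\end{itemize}
As in \cite{BMY}, no correspondence is constructed here.

The proof begins with the endoscopic induction of \cite{BMY}. By changing the center of the group, we extend this induction to every parameter whose centralizer in the \emph{adjoint} dual group is nontrivial. The main work is to show that for the remaining parameters element-conjugacy implies conjugacy.

\section{Notation}

Let $F$ be a finite extension of $\Q_p$ with residue field of order $q$. A \emph{parameter} for a quasi-split group $H$ is an $L$-parameter $\psi:W_F\times\SL_2\to{}^LH$, where $\SL_2=\SL_2(\C)$. We write $\sim$ for $\wh H$-conjugacy, $C_\psi$ for the centralizer of $\psi$ in $\wh H$, and $\ov{C_\psi}=C_\psi/Z(\wh H)^{W_F}$. We put
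\[
\psi^{\sss}(\tau)=\psi\big(\tau,\diag(|\tau|^{1/2},|\tau|^{-1/2})\big).
\]
We call $\psi$ \emph{essentially tempered} if $\psi(W_F)$ has bounded image in $\Aut(\wh H_\ad)$, and \emph{supercuspidal} if it is trivial on $\SL_2$ and $\ov{C_\psi}$ is finite. We call it \emph{primitive} if its centralizer in $\wh H_\ad$ is trivial. In that case $\ov{C_\psi}=1$, and $\psi(W_F)$ has finite image in $\Aut(\wh H_\ad)$, because a power of Frobenius acts by an inner automorphism centralizing $\psi$.

A \emph{central morphism} is a homomorphism $H'\to H$ with central kernel whose image contains $H_\der$. It induces a map ${}^LH\to{}^LH'$. Each of the three properties above holds for a parameter if and only if it holds for its image.

A semisimple element $s\in C_\psi$ determines an endoscopic group, not necessarily elliptic, with dual group $Z_{\wh H}(s)^\circ$. The choice of a $z$-pair gives a $z$-extension $H_s$ of that group and a parameter $\psi_s$ of $H_s$; see \cite{KalNQS}. If $\psi$ is essentially tempered or supercuspidal, then so is $\psi_s$.

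A group is \emph{of classical type} if each of its simple factors over $\ov F$ has type $A$, $B$, $C$ or $D$, and the stabilizer of that factor in $W_F$ acts on its Dynkin diagram through a group of order at most two. This property passes to endoscopic groups, since in types $B$, $C$, $D$ the Galois action on a root subsystem is by signed permutations of the coordinates.

We use three standard facts about complex reductive groups.
\begin{enumerate}
\item[(F1)] Two homomorphisms from $\SL_2$ that agree on the diagonal torus are conjugate \cite{Kostant}.
\item[(F2)] In a simply connected group, the centralizer of a semisimple element is connected. The centralizer of a finite subgroup of a torus, of order divisible by no bad prime, is a Levi subgroup \cite{Steinberg}.
\item[(F3)] In a connected group whose Weyl group has order prime to $p$, every finite $p$-subgroup lies in a torus \cite{BorelSerre}.
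\end{enumerate}

\section{Statement of main result}\label{statement}

Let $G$ be any connected reductive group over $F$, presented as a rigid inner twist $(G,z)$ of a quasi-split group $G^*$. Let $\cC(G)$ be the smallest class of quasi-split groups that contains $G^*$ and is closed under passing to an endoscopic group and to a group with the same adjoint group. Throughout, $\Phi(H)$ denotes either the set of classes of essentially tempered parameters of $H$, or the set of classes of supercuspidal ones. Everything below holds for both choices.

A \emph{local Langlands correspondence} $\Pi$ for $G$ attaches to each $H\in\cC(G)$ and $\psi\in\Phi(H)$ a finite set $\Pi_H(\psi)\subset\Irr(H(F))$, subject to the following.
\begin{itemize}
\item[\textbf{(Dis)}] Inequivalent parameters have disjoint packets.
\item[\textbf{(Bij)}] For each Whittaker datum a bijection $\iota:\Pi_H(\psi)\to\Irr(\pi_0(\ov{C_\psi}))$ is given. We put
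\[
\langle\pi,s\rangle=\tr(s\mid\iota(\pi)),\qquad
\Theta^s_\psi=\sum_{\pi\in\Pi_H(\psi)}\langle\pi,s\rangle\Theta_\pi .
\]
\item[\textbf{(St)}] The distribution $S\Theta_\psi=\Theta_\psi^1$ is stable and independent of the Whittaker datum.
\item[\textbf{(ECI)}] For semisimple $s\in C_\psi$ one has $\Theta^s_\psi(f)=S\Theta_{\psi_s}(f_s)$, where $f_s$ is a Whittaker-normalized transfer of $f\in\mathscr H(H(F))$ to $H_s$.
\item[\textbf{(Cent)}] If $\eta:H'\to H$ is a central morphism and $\pi\in\Pi_H(\psi)$, then the irreducible constituents of $\pi\circ\eta$ lie in $\Pi_{H'}({}^L\eta\circ\psi)$.
\end{itemize}
The last axiom is \cite[10.3(5)]{Borel}. For $G$ itself we require the data of \cite[Conjecture G]{KalNQS}:
\begin{itemize}
\item[\textbf{(Inn)}] There are packets $\Pi_G(\psi)$ with bijections $\iota:\Pi_G(\psi)\to\Irr(\pi_0(C_\psi^+),[z])$, where $C^+_\psi$ is Kaletha's cover of $C_\psi$. For semisimple $\dot s\in C_\psi^+$ above $s$, the distribution $e(G)\sum_\pi\langle\pi,\dot s\rangle\Theta_\pi$ is the normalized transfer of $S\Theta_{\psi_s}$.
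\end{itemize}
A representation of $H(F)$ is \emph{$\Pi$-accessible} if it belongs to some $\Pi_H(\psi)$.

A \emph{Scholze--Shin datum} consists, for each $H\in\cC(G)$, of a compact open subgroup $K^H\subset H(F)$ and functions $f^\mu_{\tau,h}\in\mathscr H(H(F))$. Here $\mu$ runs over the dominant cocharacters of $H_{\ov F}$, $\tau$ over the Weil group of the reflex field of $\mu$, and $h$ over $\mathscr H(K^H)$. With $r_{-\mu}$ as in \cite[\S2.1]{Kottwitz}, the Scholze--Shin equations read:
\begin{itemize}
\item[\textbf{(SS)}] $S\Theta_\psi(f^\mu_{\tau,h})=|\tau|^{-\langle\rho,\mu\rangle}\tr\big(r_{-\mu}(\psi^\sss(\tau))\big)\,S\Theta_\psi(h)$ for all $\psi\in\Phi(H)$.
\end{itemize}

\begin{thm}\label{main}
Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $p$ is odd and $G$ is of classical type;
\item[(b)] $p\geq17$ and $F$ contains the cube roots of unity.
\end{enumerate}
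Let $\Pi^1,\Pi^2$ be local Langlands correspondences for $G$ that satisfy \textbf{\emph{(SS)}} for the same datum. Suppose that for all $H\in\cC(G)$, every $\Pi^1$-accessible representation is $\Pi^2$-accessible. Then $\Pi^1$ and $\Pi^2$ have the same packets and the same bijections $\iota$, both for $G$ and for all $H\in\cC(G)$.
\end{thm}

The accessibility hypothesis is that of \cite{BMY}. It is automatic for correspondences whose packets partition the essentially tempered dual. Condition (b) is optimal:

\begin{thm}\label{sharp}
Suppose that $p\leq13$ or that $F$ does not contain the cube roots of unity. Then there is an absolutely simple quasi-split group $G$ over $F$ with the following property. For every local Langlands correspondence $\Pi$ for $G$ there is another one, $\Pi'$, such that $\Pi'_G(\psi)\ne\Pi_G(\psi)$ for some supercuspidal $\psi$, while $\Pi'$ has the same accessible representations as $\Pi$ and satisfies \textbf{\emph{(SS)}} for the same data. If $p=2$, one can take $G$ of classical type.
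\end{thm}

\section{Abelian $p$-subgroups}

The following result will control the restriction of a parameter to wild inertia.

\begin{prop}\label{abelian}
Let $p\geq17$. Let $T$ be a maximal torus, with Weyl group $W$, in a connected complex reductive group of rank at most $8$. Let $A$ be a finite abelian $p$-group and $a_1,a_2:A\to T$ homomorphisms with $a_2(x)\in Wa_1(x)$ for all $x\in A$. If $p=17$ and the group is $E_8$, assume also:
\begin{itemize}
\item[$(*)$] a group $B$ of odd order prime to $p$ acts on $A$ with $A^B=1$, and $a_i\circ\beta\in Wa_i$ for all $\beta\in B$ and $i=1,2$.
\end{itemize}
Then $a_2\in Wa_1$.
\end{prop}

Since $p\nmid|W|$, the group $T[p^\infty]$ is the product of its central part and the parts belonging to the simple factors. So we may assume that the group is simple. The two maps have the same kernel, so we may also assume that they are injective. Put $\ft=X_*(T)\otimes\F_p\cong T[p]$. As $p\nmid|W|$, the ring $\F_p[\ft]^W$ is polynomial with the usual degrees, and the stabilizers of geometric points of $\ft$ are parabolic subgroups. Write $d(W)$ for the largest degree.

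We need two lemmas. The first is a non-archimedean form of the familiar H\"older estimate for the roots of a polynomial in terms of its coefficients.

\begin{lem}\label{holder}
Let $\cO\supset\F_p$ be the valuation ring of a field complete for a real valuation $v$. Let $W'\subset W$ be parabolic and $d=d(W')$. Suppose that $y_1,y_2\in\ft(\cO)$ satisfy $v(f(y_1)-f(y_2))\geq N$ for all $f\in\F_p[\ft]^{W'}$. Then $v(y_1-wy_2)\geq N/d$ for some $w\in W'$.
\end{lem}

\begin{proof}
We induct on $|W'|$. The components of the $y_i$ in $\ft^{W'}$ are controlled by linear invariants, so we split them off and assume $\ft^{W'}=0$. Let $m=\min_i v(y_i)$. If $m\geq N/d$ there is nothing to prove. Otherwise, divide the $y_i$ by a scalar of valuation $m$. The invariants of the resulting points $y_i'$ agree to precision $N-dm>0$. After moving $y_2'$ by $W'$, the $y'_i$ therefore have the same reduction $\bar y\neq0$.

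Let $W_1\subsetneq W'$ be the stabilizer of $\bar y$. The map $\ft/W_1\to\ft/W'$ is \'etale at $\bar y$, so the $W_1$-invariants of the $y'_i$ also agree to precision $N-dm$. By induction, some $w$ satisfies
\begin{equation}\label{refined}
v(y_1-wy_2)\geq m+\frac{N-dm}{d(W_1)}.
\end{equation}
This is at least $N/d$, since $d(W_1)\leq d$.
\end{proof}

We have $d(W)<p$ except for $E_7$ with $p=17$ and $E_8$ with $17\leq p\leq29$. In these cases let $D$ be the derivation of $\F_p[\ft]$ with $D\ell=\ell^p$ for linear forms $\ell$. On the invariants, which form the mod $p$ cohomology of the classifying space, $D$ is the Steenrod operation $\mathcal P^1$. By the tables of Hasui, Kishimoto, Miyauchi and Ohsita \cite[\S4]{HKMO}, there are basic invariants $f_d$ of degree $d$ (their $x_{2d}$) with the following properties. The first goes back to \cite{MT}.
\begin{enumerate}
\item[(S1)] If $d$ and $d+p-1$ are both degrees, then $f_{d+p-1}$ occurs in $Df_d$ with nonzero coefficient.
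\item[(S2)] For $E_8$ and $p=19$, the monomials $f_2f_{24}$, $f_8f_{24}$, $f_{12}f_{24}$, $f_{24}^2$ occur in $Df_8$, $Df_{14}$, $Df_{18}$, $Df_{30}$ with coefficients $10,10,4,-2$ respectively.
\end{enumerate}

\begin{lem}\label{elementary}
Proposition \ref{abelian} holds if $A$ is killed by $p$.
\end{lem}

\begin{proof}
View the $a_i$ as linear maps $A\to\ft$. The invariants $f$ with $f\circ a_1=f\circ a_2$ as polynomials form a $D$-stable algebra $R$. It contains all invariants of degree less than $p$, because the two polynomials agree on $\F_p$-points. The common zero set in $A\otimes\ov\F_p$ of all the differences $f\circ a_1-f\circ a_2$ is
\begin{equation}\label{locus}
\bigcup_{w\in W}\ker(a_1-wa_2)\otimes\ov\F_p .
\end{equation}
So it suffices to prove that $R=\F_p[\ft]^W$.

The degrees of $E_8$ are $2,8,12,14,18,20,24,30$, and the only degree of $E_7$ above $14$ is $18$. Thus (S1) settles every case except $E_8$ with $p=17$ or $19$. In these two cases it shows that all invariants are generated by $R$ and one element $f$, namely $f_{20}$ for $p=17$ and $f_{24}$ for $p=19$. Suppose that $g=f\circ a_1-f\circ a_2$ is nonzero.

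Let $p=19$. Then $f_d\in R$ for $d\leq20$. Both $Df_8$ and $Df_8-10f_2f_{24}$ lie in $R$, so $(f_2\circ a_i)g=0$ and hence $f_2\circ a_i=0$. Modulo $f_2$, the elements $Df_{14}-10f_8f_{24}$ and $Df_{18}-4f_{12}f_{24}$ are polynomials in the $f_d$ with $d\leq20$. In the same way we get $f_8\circ a_i=f_{12}\circ a_i=0$. Every decomposable monomial of degree $20$ or $30$ involves $f_2$, $f_8$ or $f_{12}$, so (S1) gives $f_{20}\circ a_i=f_{30}\circ a_i=0$. The only monomial of degree $48$ in $f_{14},f_{18},f_{24}$ is $f_{24}^2$. Hence $(Df_{30})\circ a_i=0$ forces $f_{24}\circ a_i=0$, contradicting $g\neq0$.

Let $p=17$. The set \eqref{locus} is the hypersurface $g=0$, so $g$ is a product of $20$ linear forms defined over $\F_{17}$. Since $g$ vanishes on $A$, the corresponding points of $\mathbb P(A^*)$ meet every hyperplane. A set of fewer than $p+\sqrt p+1$ points that meets every hyperplane of a projective space over $\F_p$ contains a line \cite{Bruen,Beutelspacher}. Our multiset of $20$ points therefore consists of the $18$ points of a unique line and two further points. By $(*)$, the group $B$ fixes $g$. It therefore preserves this pair of points, and fixes each of them since $|B|$ is odd. As $\F_{17}^\times$ is a $2$-group, $B$ fixes a nonzero vector of $A^*$. This contradicts $A^B=1$.
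\end{proof}

\begin{proof}[Proof of Proposition \ref{abelian}]
Let $\chi_1,\dots,\chi_n$ be a basis of the character group $A^\vee$, with $\chi_j$ of order $p^{k_j}$. Setting $\chi_j=1+t_j$, we have
\[
\F_p[A^\vee]=\F_p[[t_1,\dots,t_n]]/(t_j^{p^{k_j}}).
\]
Give the power series ring the monomial valuation with $v(t_j)=p^{-k_j}$, and let $\cO$ be the associated complete valuation ring. Write $a_i=\prod_j\lambda_{ij}\circ\chi_j$ with $\lambda_{ij}\in X_*(T)$, and put $y_i=\prod_j\lambda_{ij}(1+t_j)\in X_*(T)\otimes\cO^\times$. Then
\[
v\big(y_1(wy_2)^{-1}-1\big)=\min_j\,p^{\,v_p(\lambda_{1j}-w\lambda_{2j})-k_j}.
\]
So it is enough to find $w$ for which this number exceeds $1/p$.

By hypothesis $a_1$ and $a_2$ induce the same map $\Z[X^*(T)]^W\to\Z[A^\vee]$. Hence the $W$-invariant functions on the torus over $\F_p$ agree at $y_1$ and $y_2$ to precision $1$. As $p\nmid|W|$, there is a $W$-equivariant isomorphism between the completion of this torus at $1$ and that of $\ft$ at $0$. It preserves distances, and we use it to regard the $y_i$ as points of $\ft(\cO)$. Lemma \ref{holder} with $N=1$ now finishes the proof if $d(W)<p$.

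In the other cases, Lemma \ref{elementary} lets us assume that $A$ has exponent $p^k\geq p^2$. Then \eqref{refined} holds with $N=1$ and $m=p^{-k}$, and $W_1$ is the pointwise stabilizer of $a_1(A^{p^{k-1}})$. If $d(W_1)\leq12$, the bound is at least $(1-30p^{-2})/12>1/p$. Otherwise $W_1$ has type $E_7$ in $E_8$, and the bound is at least $(1-12p^{-2})/18$, which exceeds $1/p$ for $p\geq19$. For $p=17$ this case cannot occur, since $A^{p^{k-1}}$ would have order $17$ and $B$ would act trivially on it.
\end{proof}

\section{Rigidity of primitive parameters}

Let $J$ be a simply connected semisimple complex group, $\Gamma$ a finite quotient of $W_F$, and $1\to J\to\cJ\to\Gamma\to1$ an extension of algebraic groups. A \emph{section} is a homomorphism $\phi:\Gamma\times\SL_2\to\cJ$ over $\Gamma$. It is \emph{primitive} if its centralizer in $J_\ad$ is trivial. Two sections are \emph{locally conjugate} if, for each $\gamma\in\Gamma$, their restrictions to $\langle\gamma\rangle\times\SL_2$ are $J$-conjugate.

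\begin{prop}\label{rigid}
Suppose either that $p$ is odd and $J$, with its outer $\Gamma$-action, is of classical type, or that $p\geq17$ and $q\equiv1\pmod3$. Then any two locally conjugate primitive sections $\phi_1,\phi_2$ are $J$-conjugate.
\end{prop}

We first record some facts on fixed points.

\begin{lem}\label{fixed}
Let a finite group $Q$ act on a possibly disconnected complex reductive group $L$, and let $\ell$ be a prime.
\begin{enumerate}
\item If $Q$ is an $\ell$-group and $L^Q=1$, then $L$ is finite of order prime to $\ell$.
\item If $L$ is connected and $Q$ is solvable of order prime to $\ell$, then $\ell\nmid|\pi_0(L^Q)|$.
\item If $Q$ is nilpotent and $L^Q=1$, then $H^1(Q,L)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Euler characteristics satisfy $\chi(L)\equiv\chi(L^Q)\pmod\ell$, and $\chi(L)=0$ if $\dim L>0$.

(2) By induction we may assume that $|Q|=r$ is prime. Consider the isogeny $L_{\mathrm{sc}}\times Z(L)^\circ\to L$. The group $L_{\mathrm{sc}}^Q$ is connected by Steinberg's theorem. Both $\pi_0((Z(L)^\circ)^Q)$ and the first cohomology of the kernel are killed by $r$. So $\pi_0(L^Q)$ is an $r$-group.

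(3) Suppose first that $L$ is abelian. For any prime $r$, write $Q=Q_r\times Q_{r'}$. Then $L[r^\infty]^{Q_{r'}}=1$, as otherwise $Q_r$ would have a nontrivial fixed point on it. Hence $L[r^\infty]$ has no cohomology for any $r$, and $H^1(Q,L)=1$. It follows that in general the hypothesis $L^Q=1$ passes to the quotient by a $Q$-stable abelian normal subgroup. By induction along the derived series, it is enough to show that $L$ is solvable.

We have $((L^\circ)_\ad)^Q=1$. Suppose that $S$ is a simple factor of $(L^\circ)_\ad$, and let $Q_1\subset\Aut(S)$ be the image of its stabilizer, so that $S^{Q_1}=1$. If $Q_1\cap S$ were nontrivial, it would meet the center of $Q_1$ and give a fixed point. So $Q_1$ embeds in $\mathrm{Out}(S)\subset S_3$ and is cyclic. But a finite order automorphism of $S$ has a fixed group of positive dimension. Hence $L^\circ$ is a torus and $\pi_0(L)^Q=1$. Finally, a finite group with a fixed-point-free nilpotent group of automorphisms is solvable, by a theorem of Belyaev and Hartley \cite{BH}.
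\end{proof}

We now prove Proposition \ref{rigid}. The quotient $c=\phi_2\phi_1^{-1}$ is a $J$-valued cocycle for the action through $\phi_1$, and we must show that it is a coboundary. By Shapiro's lemma we may assume that $J$ is simple; this replaces $F$ by a finite extension and preserves the hypotheses. Let $Z$ be the center of $J$. By local conjugacy we may assume that $\phi_1=\phi_2$ on $\SL_2$.

Write the inertia subgroup of $\Gamma$ as $P\rtimes\langle t\rangle$, with $P$ the wild inertia, and let $t_\ell$ be the $\ell$-part of $t$. If $\ell\mid q-1$, the quotient of $\Gamma$ by $P\langle tt_\ell^{-1}\rangle$ is nilpotent. So $\Gamma$ has a normal subgroup $B_\ell$ of order prime to $\ell$ and of $\ell$-power index. Lemma \ref{fixed}(1) gives:
\begin{equation}\label{ell}
Z_{J_\ad}\big(\phi_i(B_\ell\times\SL_2)\big)\text{ is finite of order prime to }\ell.
\end{equation}
In particular this applies to the odd order group $B=B_2$.

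Let $\Gamma_0\subset\Gamma$ be the kernel of the outer action. The centralizer $\widetilde\Gamma_0$ of $J$ in $\cJ$ is a central extension of $\Gamma_0$ by $Z$, and $(x,u)\mapsto\phi_i(\bar x,u)x^{-1}$ is a homomorphism $\rho_i:\widetilde\Gamma_0\times\SL_2\to J$. The extension splits uniquely over any subgroup $N\subset\Gamma_0$ of order prime to $|Z|$. We use this to view $\phi_i|_{N\times\SL_2}$ as a homomorphism to $J$.

\subsection{Classical types}

Suppose that $J$ has type $B$, $C$ or $D$, without triality. Then $B\times\SL_2$ acts through $\phi_1$ on the standard representation. No nontrivial irreducible representation of a group of odd order is self-dual. So if $B$ acted nontrivially, we could scale an isotypic component and its dual by inverse scalars, contrary to \eqref{ell}. Thus $B$ acts trivially, and $Z_{J_\ad}(\phi_1(\SL_2))$ is finite of odd order. In these types a finite centralizer of $\SL_2$ is a subquotient of a product of groups $\mathrm O_1$, so it is trivial.

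Hence $c$ takes values in $Z$, and so do the elements realizing local conjugacy. Therefore $c$ vanishes on $\Gamma_0$. Since $\Gamma/\Gamma_0$ is cyclic, local conjugacy at a generator shows that $c$ is a coboundary.

Suppose that $J=\SL_n$. The representations $\rho_1,\rho_2$ have the same character, so we may assume that they are equal. We are done if $\Gamma=\Gamma_0$; otherwise fix $\gamma\notin\Gamma_0$. By \eqref{ell}, $\C^n$ is the tensor product of an irreducible projective representation $V$ of $B$ and an irreducible representation of $\SL_2$. Let their dimensions be $m$ and $k$, so that $m$ is odd. By Schur's lemma $c(\gamma)$ is a scalar $\zeta\in\mu_n$. As $\gamma$ inverts $\mu_n$, it suffices to show that $\zeta$ is a square in $\mu_n$. We may therefore assume that $k$ is even.

Local conjugacy gives $\zeta=g\gamma(g)^{-1}$, where $g=g_0\otimes1$ and $\det(g_0)^k=1$. The automorphism $\gamma$ extends to an automorphism of $\GL_n$ inverting the scalars. It preserves $\GL(V)$, and so inverts the determinant of $\GL(V)$. Thus $\zeta^m=\det(g_0)^2$ and $\zeta^{n/2}=\det(g_0)^k=1$, as required.

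\subsection{Exceptional types and triality}

Now $p\geq17$ and $q\equiv1\pmod6$. Let $t'$ be the prime-to-$6$ part of $t$ and put $N=P\langle t'\rangle$. Then $\Gamma/N$ is nilpotent. The homomorphisms $\phi_i:N\to J$ have the same kernel, and after dividing by it we assume that they are injective. By (F3), $P$ is abelian. Our first aim is to match the sections on $N\times\SL_2$.

\begin{lem}\label{commuting}
For $s\in\langle t'\rangle$, the restrictions of $\phi_1,\phi_2$ to $Z_P(s)\langle s\rangle\times\SL_2$ are conjugate.
\end{lem}

\begin{proof}
We may assume that they agree on $\langle s\rangle\times\SL_2$. Let $J_1$ be the centralizer of the images of $s$ and of the diagonal torus. It is connected by (F2). For $x\in Z_P(s)$, local conjugacy at $xs$ shows that $\phi_1(x)$ and $\phi_2(x)$ are conjugate in $J_1$. By (F3) and Proposition \ref{abelian}, the restrictions to $Z_P(s)$ are $J_1$-conjugate. We conclude by (F1).

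It remains to check $(*)$ when $J_1=J=E_8$, in which case $s=1$. Let $M$ be the Levi subgroup centralizing $\phi_1(P)$. The group $B$ acts on the torus $Z(M)\supset\phi_1(P)$ through a subquotient of the Weyl group, of order prime to $p$. It fixes no nonzero cocharacter of $Z(M)$, by \eqref{ell}, and hence no element of order $p$. The second condition in $(*)$ holds because the Weyl group controls conjugacy of subsets of a maximal torus.
\end{proof}

\begin{lem}\label{inertia}
The restrictions of $\phi_1,\phi_2$ to $N\times\SL_2$ are conjugate.
\end{lem}

\begin{proof}
Suppose that $P\subset N'\subset N$, that $N'$ is abelian, and that $M=Z_J(\phi_1(N'))$ is a Levi subgroup. Choose a maximal torus $T\subset M$ and a base $\Delta$ of the roots of $M$. After correction by an element of $M$, each $\phi_1(\gamma)$ preserves $T$ and $\Delta$. This defines an action $\gamma\mapsto w_\gamma$ of $\Gamma/N'$ on the root system of $J$. By \eqref{ell},
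\begin{equation}\label{elliptic}
B\text{ fixes no nonzero vector orthogonal to }\Delta.
\end{equation}
Suppose that $t_r$ does not centralize $N'$ for some prime $r\geq5$. Then $w=w_{t_r}$ is a nontrivial $r$-element of the Weyl group, so it has Carter type $A_4$, $A_6$ or $2A_4$, the last only in $E_8$. The group $\langle w\rangle$ is normalized by $\Gamma$. Also $w$ fixes $\Delta$ pointwise, since $\Delta$ has at most four components.

If $w$ has type $A_{r-1}$, let $\Psi$ be the corresponding subsystem and $\Psi'\supset\Delta$ the set of roots orthogonal to it. Unless $J=E_8$ and $r=5$, the system $\Psi+\Psi'$ is one of
\[
A_4+A_1\subset E_6,\quad A_4+A_2\subset E_7,\quad A_6\subset E_7,\quad A_6+A_1\subset E_8 .
\]
Its orthogonal complement is then a real line, which $B$ fixes pointwise. This contradicts \eqref{elliptic}.

Apply this to $N'=P$. If $N$ is abelian, Lemma \ref{commuting} finishes the proof. Otherwise $J=E_8$, and the group generated by $P$ and $t't_5^{-1}$ is abelian. From now on we take this group as $N'$; its centralizer is a Levi subgroup by (F2). By Lemma \ref{commuting} we may assume that $\phi_1=\phi_2$ on $N'\times\SL_2$, so that $c(t_5)\in M$. If $w=w_{t_5}$ has type $2A_4$, it has no fixed vector. Then $M=T=(1-w)T$, and a conjugation by $T$ makes $c(t_5)=1$.

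So let $w$ have type $A_4$. Then $\Psi'$ also has type $A_4$. Let $S,S'\cong\SL_5$ be the corresponding subgroups, which have the same center, and $T_S,T_{S'}$ their maximal tori. The torus $T_S$ is central in $M$ and equals $(1-w)T_S$. It is therefore enough to arrange that $c(t_5)\in T_S$.

If the image of $B$ in $\Aut(\Psi')$ contains a $5$-cycle, then $B$ acts irreducibly on $\Q\Psi'$, and $\Delta$ is empty or spans $\Q\Psi'$. If not, $B$ fixes a vector $(2,2,2,-3,-3)$ in suitable coordinates. By \eqref{elliptic} this vector lies in the span of $\Delta$. No nonempty proper subset of its coordinates sums to zero, so $\Delta$ spans $\Q\Psi'$. This leaves two cases.

\emph{Case 1: $M=T$, and $B$ is irreducible on $\Q\Psi'$.} Let $N''=Z_{N'}(t_5)$, so that $N'=N''\times[N',t_5]$. The second factor maps into $T_S$. The first maps into $T_{S'}$, and it is nontrivial because $M=T$. Thus the centralizer of $\phi_1(N'')$ is a proper $B$-stable Levi subgroup containing $ST_{S'}$. By irreducibility it equals $ST_{S'}$. Lemma \ref{commuting} with $s=t'$ shows that $\phi_1(t_5)$ and $\phi_2(t_5)$ are conjugate in this group. Hence $c(t_5)\in S\cap T=T_S$.

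\emph{Case 2: $M=T_SS'$.} Write $\phi_i(t_5)=n_im_i$, with $n_i\in S$ a lift of $w$ and $m_i\in S'$. It suffices to show that $m_1$ and $m_2$ are conjugate modulo the center of $S'$, by an element of $S'$ centralizing $\SL_2$. By \eqref{ell}, each $\phi_i$ gives an irreducible projective representation of $B/N'\times\SL_2$ in $S'_\ad=\PGL_5$. If $\SL_2$ acts nontrivially, it acts irreducibly, and both $m_i$ are central.

Suppose that $\SL_2$ acts trivially. The inertia subgroup of $B/N'$ is a cyclic $\{3,5\}$-group and $|B|$ is odd, so $B/N'$ is nilpotent. Its irreducible image in $\PGL_5$ is thus a $5$-group, generated by $m_i$ and an element $\sigma$ that raises $m_i$ to a power $e\equiv1\pmod5$. The element $m_i$ is not scalar, and $\sigma$ permutes its eigenspaces transitively. So the successive ratios of its five eigenvalues are $\nu,\nu^e,\dots,\nu^{e^4}$, for a nontrivial $5$-power root of unity $\nu$. Their product is $1$, and $25\nmid1+e+\dots+e^4$. Hence $\nu^5=1$. In $\PGL_5$, each $m_i$ is therefore conjugate to the diagonal matrix of all fifth roots of unity.
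\end{proof}

\begin{proof}[End of the proof of Proposition \ref{rigid}]
We may assume that $c$ is trivial on $N\times\SL_2$. Its image in $J_\ad$ is then a cocycle of the nilpotent group $\Gamma/N$ with values in $L=Z_{J_\ad}(\phi_1(N\times\SL_2))$. Primitivity says that $L^{\Gamma/N}=1$. By Lemma \ref{fixed}(3), we may assume that $c$ takes values in $Z$. This settles $G_2$, $F_4$ and $E_8$.

In the other cases $Z$ is an $\ell$-group with $\ell\in\{2,3\}$. For triality and for outer $E_6$ we have $Z^{B_\ell}=1$, so $H^1(\Gamma,Z)=0$.

There remain $E_7$ and inner $E_6$. Let $K=Z_J(\phi_1(\SL_2))$. By \eqref{ell} and Lemma \ref{fixed}(2), the group $(K^\circ)^{B_\ell}$ is finite of order prime to $\ell$. Hence $Z\cap K^\circ=1$. An element $\gamma\in\Gamma$ acts on $J$ as conjugation by some $k\in K$, and local conjugacy gives $c(\gamma)=gkg^{-1}k^{-1}$ with $g\in K$. The group $\pi_0(K/Z)$ is the component group of a unipotent centralizer in adjoint $E_6$ or $E_7$, so it is a subgroup of $S_3$ \cite[\S13.1]{Carter}. The images of $g$ and $k$ commute in it, and so generate a cyclic group. They therefore commute in the central extension $\pi_0(K)$. Thus $c(\gamma)\in Z\cap K^\circ=1$.
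\end{proof}

\section{Proof of main result}

It suffices to treat the groups in $\cC(G)$. Indeed, once their stable characters agree, \textbf{(Inn)} and the independence of characters determine the packets and bijections of $G$.

We induct on the number of roots. Assume that $\Pi^1$ and $\Pi^2$ agree on all groups in $\cC(G)$ with fewer than $k$ roots. In the following lemmas $H$ is any group in $\cC(G)$ with $k$ roots, and $\psi\in\Phi(H)$. The first lemma is a variant of the inductive step of \cite[\S5]{BMY}.

\begin{lem}\label{endoscopic}
If $\ov{C_\psi}\neq1$, then $\Pi^1_H(\psi)=\Pi^2_H(\psi)$ and the bijections $\iota$ agree.
\end{lem}

\begin{proof}
For $\pi\in\Irr(H(F))$, let $\chi_i$ be the character $\langle\pi,\cdot\rangle$ given by $\Pi^i$, or $0$ if $\pi\notin\Pi^i_H(\psi)$. If $s\in C_\psi$ is semisimple and not central in $\wh H$, then $H_s$ has fewer than $k$ roots. So $\chi_1(s)=\chi_2(s)$, by \textbf{(ECI)} and the independence of characters.

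If $\ov{C_\psi}$ is infinite, each of its components contains such an $s$, and $\chi_1=\chi_2$. If it is finite, $\chi_1-\chi_2$ is a multiple of the regular character. A nonzero multiple would have two coefficients of the same sign, which is impossible since each $\chi_i$ is irreducible or zero.
\end{proof}

The next lemma concerns parameters with a nontrivial self-twist. These are usually studied through endoscopy twisted by a character, as in \cite{Xu}. Here we use ordinary endoscopy for an auxiliary group.

\begin{lem}\label{twist}
If $\ov{C_\psi}=1$ and $\psi$ is not primitive, then $\Pi^1_H(\psi)=\Pi^2_H(\psi)$.
\end{lem}

\begin{proof}
Put $Z=Z(\wh H)$. There is a noncentral $s\in\wh H_\der$ with $s\psi s^{-1}=a\psi$, where $a$ is a cocycle of $W_F$ in the finite group $Z\cap\wh H_\der$. Choose $n$ with $a^n=1$. Let $Z_1=Z\times\langle e\rangle$ with $e$ of order $n$, and let $W_F$ act by $\tau(e)=a(\tau)e$. Then $e\psi e^{-1}=a^{-1}\psi$.

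We embed $Z_1$ equivariantly in a torus $Z'$ such that $X^*(Z'/Z_1)$ is a permutation module. This is the usual construction of $z$-extensions: write $X^*(Z_1)=X/Y$ with $X$ a lattice, embed $Y$ in a permutation lattice with torsion-free cokernel, and let $X^*(Z')$ be the pushout. The group $(\wh H\times Z')/Z$ contains $\wh H$, and is dual to a group $H'$ with a central morphism $H'\to H$. The image $\psi'$ of $\psi$ is centralized by $se$. So $\Pi^1_{H'}(\psi')=\Pi^2_{H'}(\psi')$ by Lemma \ref{endoscopic}.

We claim that $\psi$ is the only class mapping to $\psi'$. Any other is represented by $y\psi y^{-1}$, where $y\in Z'$ is $W_F$-invariant modulo $Z$. The group $(Z'/Z_1)^{W_F}$ is connected, so $(Z')^{W_F}$ maps onto it. We may thus take $y\in Z_1$, and then $y=e^j$. But $e^j\psi e^{-j}=s^{-j}\psi s^j\sim\psi$.

Let $\Pi^1_H(\psi)=\{\pi\}$. By accessibility, $\pi\in\Pi^2_H(\psi_2)$ for some $\psi_2$. By \textbf{(Cent)}, the constituents of the pullback of $\pi$ lie in both $\Pi^2_{H'}(\psi')$ and $\Pi^2_{H'}(\psi_2')$. Now \textbf{(Dis)} and the claim give $\psi_2\sim\psi$.
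\end{proof}

\begin{lem}\label{primitive}
If $\psi$ is primitive and $Z(H)$ is an induced torus, then $\Pi^1_H(\psi)=\Pi^2_H(\psi)$.
\end{lem}

\begin{proof}
Put $\psi_1=\psi$ and $\Pi^1_H(\psi_1)=\{\pi\}$, and let $\pi\in\Pi^2_H(\psi_2)$. If $\psi_2$ were not primitive, the previous lemmas would give $\pi\in\Pi_H^1(\psi_2)$, contrary to \textbf{(Dis)}. So $\psi_2$ is primitive and $\Pi^2_H(\psi_2)=\{\pi\}$.

Choose $h$ with $\Theta_\pi(h)\neq0$. By \textbf{(SS)}, the elements $\psi_1^\sss(\tau)$ and $\psi_2^\sss(\tau)$ have the same trace in $r_{-\mu}$ for every $\mu$ fixed by $\tau$. By the Peter--Weyl theorem, these traces span the $\wh H$-invariant regular functions on $\wh H\rtimes\tau$. Such functions separate semisimple classes, so
\[
\psi_2^\sss(\tau)=g_\tau\psi_1^\sss(\tau)g_\tau^{-1}\quad\text{for some }g_\tau\in\wh H.
\]

The group $J=\wh H_\der$ is simply connected, and $U=\wh H/J$ is dual to an induced torus. By Shapiro's lemma, a class in $H^1(W_F,U)$ that is trivial on all cyclic subgroups is trivial. So after conjugating we may assume that $c=\psi_2\psi_1^{-1}$ takes values in $J$. The image of $g_\tau$ then lies in $U^\tau$. This group is connected, so $Z(\wh H)^\tau$ maps onto it, and we may take $g_\tau\in J$.

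Suppose that $|\tau|\neq1$. Some power of $\psi_i(\tau)$ acts trivially on $J$, for both $i$. Taking that power of the displayed equation, we see that $g_\tau$ conjugates the restriction of $\psi_1$ to the diagonal torus of $\SL_2$ into that of $\psi_2$. Hence it also conjugates $\psi_1(\tau)$ to $\psi_2(\tau)$. By (F1), the restrictions to $\langle\tau\rangle\times\SL_2$ are $J$-conjugate.

On the subgroup of $W_F$ that acts trivially on $J$ through both $\psi_i$, the map $c$ is a homomorphism to the finite group $Z(J)$. So $c$ and both actions factor through a finite quotient $\Gamma$ of $W_F$. Form $\cJ=J\rtimes\Gamma$ using the action through $\psi_1$. Then $\phi_1(\gamma,u)=\psi_1(u)\rtimes\gamma$ and $\phi_2=c\phi_1$ are primitive sections. They are locally conjugate, because each $\gamma$ has a lift $\tau$ with $|\tau|\neq1$. Proposition \ref{rigid} gives $\psi_1\sim\psi_2$.
\end{proof}

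\begin{proof}[Proof of Theorem \ref{main}]
It remains to treat a primitive parameter $\psi$ of an arbitrary $H$ with $k$ roots. Embed $Z(H)$ in an induced torus $R$, and put $\widetilde H=(H\times R)/Z(H)$. Its center is $R$. The map ${}^L\widetilde H\to{}^LH$ is surjective with kernel a central torus, so $\psi$ lifts to a parameter $\widetilde\psi$ of $\widetilde H$ \cite{Labesse}. By Lemma \ref{primitive}, both correspondences attach the same representation to $\widetilde\psi$. By \textbf{(Cent)}, a constituent of its restriction lies in both $\Pi^1_H(\psi)$ and $\Pi^2_H(\psi)$. These sets are singletons, so they are equal.
\end{proof}

\section{Examples and discussion of assumptions}

We first prove Theorem \ref{sharp}, using the following adjoint groups.
\begin{center}
\begin{tabular}{c|cccc}
$F$ & $p=2$ & $p=3$ & $p=5,7,11,13$ & $q\equiv2\pmod 3$\\ \hline
$G$ & ${}^2A_5$ & $F_4$ & $E_8$ & split $E_6$
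\end{tabular}
\end{center}
We then comment on the remaining hypotheses.

\subsection{Modifying a correspondence}

All parameters in the examples are trivial on $\SL_2$. Two of them are \emph{element-conjugate} if their values at each $\tau\in W_F$ are $\wh G$-conjugate. We will produce one of the following situations.
\begin{enumerate}
\item[(I)] $G$ has type $F_4$ or $E_8$, and has two inequivalent, element-conjugate primitive parameters $\psi_1,\psi_2$.
\item[(II)] $G$ has type $A_5$ or $E_6$, with pinned involution $\theta$. There are a primitive parameter $\psi_0$ and a nonzero class $b\in H^1(W_F,Z(\wh G))$ such that $b\psi_0$ is element-conjugate to $\psi_0$. Moreover the projections of $\psi_0$ and $\theta\psi_0$ to $\wh G_\ad\rtimes W_F$ are inequivalent.
\end{enumerate}
In (II) we have $b\psi_0\not\sim\psi_0$, since a conjugating element would be central.

\begin{lem}
In either situation, $G$ has the property stated in Theorem \ref{sharp}.
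\end{lem}

\begin{proof}
For each $H\in\cC(G)$ we define a permutation $\psi\mapsto\psi^*$ of $\Phi(H)$. It is the identity unless $H_\ad\cong G$. In (I), such an $H$ is the product of $G$ and a torus, and we interchange $\psi_1$ and $\psi_2$ in the first factor. In (II), we multiply $\psi$ by $b$ if it has the same adjoint projection as $\psi_0$, and by $\theta(b)$ if it has the same adjoint projection as $\theta\psi_0$. All other parameters are fixed.

These permutations move only primitive parameters. They commute with central twists and with central morphisms, including automorphisms. Put $\Pi'_H(\psi)=\Pi_H(\psi^*)$. The axioms \textbf{(Dis)}, \textbf{(Bij)}, \textbf{(St)} and \textbf{(Cent)} are clear. If $s$ is noncentral, neither $\psi$ nor $\psi_s$ is moved. If $s$ is central, then $(\psi_s)^*=(\psi^*)_s$. This gives \textbf{(ECI)} and \textbf{(Inn)}. Finally, \textbf{(SS)} is unaffected because $\psi^*$ and $\psi$ are element-conjugate.
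\end{proof}

\subsection{Examples with $p=2$ or $q\equiv2\pmod3$}

Let $J$ be simply connected, with maximal torus $T$ and root system $\Sigma$ of type $A_5$ or $E_6$. Suppose that we are given a subgroup $\Gamma=\mathrm{Gal}(E/F)$ of $\Aut(\Sigma)$ with $T_\ad^\Gamma=1$, and a cocycle $b:\Gamma\to Z(J)$, not a coboundary, with $b(\gamma)\in(1-\gamma)T$ for all $\gamma$. We claim that this gives situation (II).

Choose an $L$-embedding $\xi:T\rtimes W_F\to{}^LG$ \cite[\S2.6]{LS}, and an element $x\in T$ of $p$-power order whose image in $T_\ad$ has trivial stabilizer in $\Aut(\Sigma)$. The homomorphism $E^\times\to T$ defined by $\xi|_{W_E}$ is trivial on some open subgroup of $\cO_E^\times$ that is free over $\Z_p[\Gamma]$. Let $u$ be a member of a basis of that subgroup. Choose a continuous homomorphism $E^\times\to T$ sending $u$ to $x$ and the other conjugates of $u$ to $1$. Corestrict it to $W_F$ and compose with $\xi$. The resulting parameter $\psi_0$ takes the value $x$ at an element of $W_E$. So its centralizer in $J_\ad$ is $T_\ad^\Gamma=1$, and its adjoint projection differs from that of $\theta\psi_0$. The condition on $b$ makes $b\psi_0$ element-conjugate to $\psi_0$.

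\emph{Let $p=2$ and $J=\SL_6$.} Take $\Gamma=\mathfrak A_4\times\{\pm1\}$, where the alternating group $\mathfrak A_4$ permutes the six coordinates transitively and $-1$ inverts $T$. This is a Galois group over $F$, by Lemma \ref{realize} below and the fact that $\mathfrak A_4$ has no subgroup of index two. The same fact gives $T_\ad^\Gamma=(\F_2^6/\F_2)^{\mathfrak A_4}=0$. Let $b$ be the projection to $\{\pm1\}\subset\mu_6$. It is not a coboundary, since $-1$ is not a square in $\mu_6$. Every $g\in\mathfrak A_4$ has a cycle of odd length. The diagonal matrix $y$ with entries $-\sqrt{-1}$ on that cycle and $\sqrt{-1}$ elsewhere lies in $T$, and $y\,g(y)=-1$. This is the required condition at $\gamma=-g$.

\emph{Let $q\equiv2\pmod3$ and $J=E_6$.} Let $\omega$ be a primitive cube root of unity and $\delta=\omega-\omega^2$. The root and weight lattices can be realized as
\begin{align*}
\Lambda&=\{x\in\Z[\omega]^3:x_1\equiv x_2\equiv x_3\bmod\delta\},\\
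\Lambda'&=\{x\in\Z[\omega]^3:x_1+x_2+x_3\equiv0\bmod\delta\}.
\end{align*}
Let $\Gamma$ be generated by the scalar $u=\omega$, by $w=\diag(1,\omega,\omega^2)$, and by the map $\sigma(x_1,x_2,x_3)=-(x_1,x_3,x_2)$. These act trivially on $\Lambda'/\Lambda$, so they lie in the Weyl group. We have $\Gamma=\langle u\rangle\times\langle w,\sigma\rangle\cong\Z/3\times S_3$. This is the Galois group of the field obtained by adjoining a cube root of a uniformizer to the unramified sextic extension of $F$.

The coinvariants $\Lambda_\Gamma$ form a quotient of the $\F_3$-space $\Lambda/\delta\Lambda$, which is spanned by $(1,1,1)$ and the $\delta e_i$. The element $\sigma$ kills $(1,1,1)$ and $\delta e_1$ in $\Lambda_\Gamma$, and gives $\delta e_2=-\delta e_3$. Applying $1-w$ to $(1,1,1)$ gives $\delta e_2=\delta e_3$. So $\Lambda_\Gamma=0$, that is, $T_\ad^\Gamma=1$.

Let $b$ be the projection $\Gamma\to\langle u\rangle\cong Z(J)$. If $b(\gamma)\neq1$, then some power of $\gamma$ has the form $uw^j$, a diagonal matrix with at most one entry equal to $1$. A vector of $\Lambda'$ fixed by $\gamma$ therefore has two zero coordinates, and so lies in $\Lambda$. Dually, $Z(J)\subset(1-\gamma)T$, as required.

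\subsection{Examples with $3\leq p\leq13$}

\begin{lem}\label{realize}
Let $C$ be cyclic of order prime to $p$, and let $A$ be a multiplicity-free $\F_p[C]$-module. Then $A\rtimes C$ is a Galois group over $F$.
\end{lem}

\begin{proof}
Let $E/F$ be unramified with group $C$. The additive group of its residue field is a free $\F_p[C]$-module and an equivariant quotient of $E^\times$. So $A$ is such a quotient too. Apply class field theory and the Schur--Zassenhaus theorem.
\end{proof}

Suppose that such a group $A\rtimes C$ lies in $J=F_4$ or $E_8$, that it has trivial centralizer, and that $C$ acts freely on the nontrivial elements of $A$. Suppose that $\alpha\in\Aut(A)$ commutes with $C$ and sends each element to a $J$-conjugate, but is not induced by an element of $J$. Extend $\alpha$ by the identity on $C$. Every element outside $A$ is $A$-conjugate into $C$. So a surjection $\psi_1:W_F\to A\rtimes C$ and $\psi_2=\alpha\psi_1$ give situation (I).

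\emph{Let $p=3$ or $5$.} We use the Jordan subgroups, a well-known source of element-conjugate homomorphisms. The group $F_4$, respectively $E_8$, has a self-centralizing subgroup $A\cong\F_p^3$ whose normalizer induces exactly $\SL_3(\F_p)$ \cite{Griess}. Let $C$ lift the group of norm one elements of $\F_{p^3}^\times$. Let $\alpha$ be multiplication by $2$, which has determinant $8\neq1$.

\emph{Let $p=7$, $11$ or $13$.} Take $J=E_8$, with maximal torus $T$, Weyl group $W$ and root lattice $\Lambda$. Let $c\in W$ be regular of order $d=24$, $30$ or $12$ respectively. Its characteristic polynomial is a power of the $d$th cyclotomic polynomial. So $T^c=1$, and $c$ lifts to an element of order $d$. This element generates a group $C$ acting freely on $T[p]\setminus\{1\}$.

Call a subspace of $T[p]$ \emph{regular} if no root vanishes on it. By (F2) its centralizer is then $T$. We take for $A$ a regular $c$-stable plane, so that $A\rtimes C$ has trivial centralizer. If some $w\in W$ induces an automorphism of $A$ commuting with $c$, then $w$ commutes with $c$, by regularity.

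Every $c$-isotypic component of $T[p]$ is a regular plane. Indeed, its annihilator is $\mathfrak q\Lambda$, for a prime $\mathfrak q$ of $\Z[c]$ of norm $49$, $121$ or $13$ respectively. If a root $\beta$ lay in $\mathfrak q\Lambda$, the lattice $\Z[c]\beta$ would have determinant at least $N(\mathfrak q)^2$. But Hadamard's inequality bounds this determinant by $2^8$, $2^8$ or $2^4$ respectively.

By Springer's theory \cite{Springer}, the centralizers of regular elements of orders $3$, $10$, $12$ act on their eigenspaces as the complex reflection groups $G_{32}$, $G_{16}$, $G_{10}$. Regular elements of orders $24$ and $30$ are self-centralizing. We use the following data \cite{OT}, which remain valid modulo primes not dividing the group order.
\begin{itemize}
\item $G_{16}$ has order $600$, and its reflections have order $5$.
\item $G_{10}$ has projective image $S_4$.
\item $G_{32}$ has rank $4$ and order $155520$. Its $40$ reflecting hyperplanes are the kernels of the roots. Call the number of them containing a line its \emph{type}. The possible types are $0,1,2,4,5,12$, with pointwise stabilizers of orders $1,3,9,24,72,648$. The stabilizer of order $24$ is $\SL_2(\F_3)$.
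\end{itemize}
In a regular plane of the representation of $G_{32}$, the types of the $p+1$ lines add up to $40$.

For $p=7$ and $p=11$, let $A\cong\F_{p^2}$ be an isotypic component, and let $\alpha$ generate $\F_{p^2}^\times$. Since $p^2-1>d$, it is not induced by $W$. It remains to see that all nonzero vectors of $A$ are $W$-conjugate.

If $p=11$, then $A$ is an eigenspace of $c^3$. The stabilizer of a nonzero vector in $G_{16}$ has order at most $5$, so $G_{16}$ is transitive on the $120$ nonzero vectors.

If $p=7$, then $A$ lies in an eigenspace of $c^8$, which has $2400$ nonzero vectors. By the sizes of the orbits, only types $5$ and $12$ occur there, and the vectors of type $5$ form at most one orbit, of size $2160$. The eight lines of $A$ have types adding up to $40$, so all have type $5$.

Finally let $p=13$. An eigenspace of $c^4$ is a sum $V^+\oplus V^-$ of regular planes, on which $c$ acts by scalars $\zeta$ and $-\zeta$. It has $28560$ nonzero vectors, so types $0$ and $1$ do not occur. If a regular plane has $n_j$ lines of type $j$, then
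\begin{equation}\label{count}
2n_4+3n_5+10n_{12}=12.
\end{equation}
In particular type $2$ occurs. An orbit of type $2$ has $17280$ vectors and one of type $4$ has $6480$, so there is at most one orbit of each of these types. Hence a vector of type $2$ or $4$ is conjugate to all its nonzero multiples.

The group $S_4$ has orbits of sizes $6$ and $8$ on the lines of $V^\pm$. As the types add up to $40$, these orbits have types $4$ and $2$. Fix a line $L\subset V^+$ of type $4$, and let $\epsilon$ be the unique involution in its pointwise stabilizer in $G_{32}$. The four hyperplanes through $L$ contain at most four lines of $V^-$. Since $V^-$ is regular, $-\epsilon$ fixes at most one of its lines pointwise. So we can choose a line $L'\subset V^-$ of type $4$ that is none of these.

The plane $A=L\oplus L'$ is regular, and $c$ interchanges its other twelve lines in pairs. So $n_4$, $n_5$, $n_{12}$ are even and $n_4>0$. By \eqref{count}, $n_5=n_{12}=0$. Thus the scalar $\alpha=\zeta$ sends each vector of $A$ to a conjugate. If $\alpha$ were induced by $w\in W$, then $c^{-1}w\in G_{32}$ would be an involution acting by $1$ on $L$ and by $-1$ on $L'$. It would equal $\epsilon$, contrary to the choice of $L'$. This completes the proof of Theorem \ref{sharp}.

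\subsection{Discussion of \textbf{(Cent)} and \textbf{(SS)}}

Goodness cannot simply be deleted from \cite[Theorem 3.1]{BMY}, over any $F$. Let $S$ be the norm one torus of a biquadratic extension with group $\Gamma$. Then $H^1(\Gamma,\wh S)=H^2(\Gamma,\C^\times)$ has order two, and its generator is trivial on every cyclic subgroup. Twisting the usual correspondence for $S$ by this class preserves the Scholze--Shin equations and all the axioms of \cite{BMY}. So some further axiom, such as \textbf{(Cent)}, is necessary.

For good groups, such as unitary groups with $p=2$, no change of center is needed. Lemma \ref{endoscopic} and the comparison of traces in Lemma \ref{primitive} then give the theorem of \cite{BMY} without an appeal to atomic stability.

Our proof uses \textbf{(SS)} only for primitive parameters of groups whose center is an induced torus. Scholze--Shin data with the expected properties are available for every group: let $f^\mu_{\tau,h}$ be $|\tau|^{-\langle\rho,\mu\rangle}$ times the image of $h$ under the element of the Bernstein center that \cite{FS} attaches to the function $\psi\mapsto\tr r_{-\mu}(\psi(\tau))$. Any correspondence compatible with that of Fargues and Scholze satisfies \textbf{(SS)} for this datum. Theorems \ref{main} and \ref{sharp} determine the fields over which these traces alone suffice for all groups.

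\end{document}
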